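\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CA}{{\cal A}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\FN}{F_N}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\inv}{^{-1}}
\newcommand{\BBT}{\mathrm{BBT}}
\newcommand{\Tbar}{\overline T}
\newcommand{\That}{\widehat T}
\def\epsilon{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The dual lamination of an $\R$-tree: \\
A short proof that its three definitions agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{sec:intro}

A measured geodesic lamination on a hyperbolic surface leaves several
traces in its dual $\R$-tree. Closed curves which run along the leaves
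have small translation length, a half-leaf has bounded image, and the
two ends of a leaf are sent to the same point.

\smallskip

For a free group $\FN$ of finite rank $N \geq 2$, Coulbois, Hilion and
Lustig \cite{chl-I} replace geodesic laminations by {\em algebraic
laminations}. These are the non-empty, closed, $\FN$-invariant and
flip-invariant subsets of the space $\partial^2\FN$ of pairs of
distinct points of $\partial\FN$. In \cite{chl-II} they turn each of
the three observations above into a definition, for any $\R$-tree $T$
on which $\FN$ has a very small action with dense orbits.

\medskip

\noindent{\bf 1.} (see \S\ref{sec:omega}) The leaves of
$L^2_\Omega(T)$ are the limits of axes, in the Cayley tree, of group
elements whose translation lengths in $T$ tend to $0$.

\medskip

\noindent{\bf 2.} (see \S\ref{sec:infty}) The leaves of
$L^2_\infty(T)$ are the biinfinite words all of whose finite subwords
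recur, up to inversion, in infinite words with bounded trajectory
in~$T$.

\medskip

\noindent{\bf 3.} (see \S\ref{sec:Q} and \S\ref{sec:LQ}) The leaves of
$L^2_\CQ(T)$ are the pairs of boundary points which are identified by
the map $\CQ$ of Levitt and Lustig \cite{ll}.

\medskip

The purpose of this note is to give a short proof of Theorem~1.1 of
\cite{chl-II}:

\begin{thm}[Coulbois--Hilion--Lustig]\label{thm:main}
Let $T$ be an $\R$-tree with a very small action of $\FN$ whose orbits
are dense. Then
\[
L^2_\Omega(T) = L^2_\infty(T) = L^2_\CQ(T)\, .
\]
This set is an algebraic lamination, and it does not depend on the
choice of a basis of $\FN$.
\end{thm}

The proof in \cite{chl-II} consists of four inclusions. Three of them
pass to a basis with small backtracking constant, and two of these
carry subwords from one basis to the other by Cooper's cancellation
bound. The fourth needs a combinatorial lemma on cancellation in
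infinite products. Guirardel and Horbez \cite{gh} have since
redeveloped the theory for free products. Their Proposition~6.10
generalizes the equality $L^2_\Omega(T) = L^2_\CQ(T)$, and their
\S4.7 gives $L^2_\infty(T) \subset L^2_\Omega(T)$ for all very small
trees.

\smallskip

Here we prove, in one fixed basis, the three inclusions
\[
L^2_\infty(T) \subset L^2_\Omega(T) \subset L^2_\CQ(T) \subset
L^2_\infty(T)
\]
(Propositions \ref{prop:one}, \ref{prop:two} and \ref{prop:three}).
The idea is to change the base point instead of the basis. If the
prefixes of an infinite word move a point of $T$ by a bounded amount,
then for a better choice of that point its images have a {\em
convergent} subsequence (Lemma~\ref{lem:basepoint}). This elementary
fact supplies the elements of small displacement which \cite{chl-II}
obtains by changing the basis. It holds for every isometric action,
and hence so does the first inclusion. The last inclusion uses an
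infinite product with summable displacements, an idea taken from
\cite[Proposition~5.8]{chl-II}. Since we start from $L^2_\CQ(T)$
rather than from $L^2_\Omega(T)$, no cancellation occurs between the
factors.

\smallskip

Two results are quoted, both of which are also presupposed in
\cite{chl-II}: bounded backtracking \cite{gjll}, and the construction
of $\CQ$ \cite{ll}, without which the theorem cannot be stated. Bases
with small backtracking are part of that construction. They appear
only in \S\ref{sec:Q}, where we check that it agrees with the now
customary description of $\CQ$. No result of \cite{chl-II} is used.


\section{Elements of small translation length}\label{sec:omega}

Throughout, $(T,d)$ is an $\R$-tree with an isometric action of $\FN$.
We write $\Tbar$ for its metric completion, $\partial T$ for its Gromov
boundary, and $\That = \Tbar \cup \partial T$. Two points of $\That$
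are joined by a unique arc, and the interior of this arc lies in~$T$.
The translation length of $w \in \FN$ is
$\|w\| = \inf_{P \in T} d(P,wP)$. If $P \in [w\inv P, wP]$, then $P$
is fixed by $w$ or lies on its axis, so that $\|w\| = d(P,wP)$.

\smallskip

We fix a basis $\CA$ of $\FN$ and view the points of the compact space
$\FN \cup \partial\FN$ as finite or infinite reduced words in
$\CA^{\pm1}$. The prefix of length $k$ of $X \in \partial\FN$ is
denoted by $X_k$. Thus $g_n \to X$ means that, for each $k$, almost
all $g_n$ begin with $X_k$. For $w \neq 1$ we put
$w^{\pm\infty} = \lim_{n \to \infty} w^{\pm n}$.

We call $(X,Y) \in \partial^2\FN$ {\em centered} if $X_1 \neq Y_1$,
that is, if the biinfinite word $X\inv Y$ is reduced. Every pair has a
centered translate. Hence an inclusion between $\FN$-invariant subsets
of $\partial^2\FN$ need only be checked on centered pairs.

\begin{defn}\label{def:omega}
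For $\epsilon > 0$ let $L^2_\epsilon(T)$ be the closure in
$\partial^2\FN$ of the set of pairs $(w^{-\infty}, w^{+\infty})$ with
$w \neq 1$ and $\|w\| < \epsilon$. One sets
\[
L^2_\Omega(T) = \bigcap_{\epsilon > 0} L^2_\epsilon(T)\, .
\]
\end{defn}

This set is closed, $\FN$-invariant and flip-invariant, and its
definition does not involve $\CA$.

\begin{rem}\label{rem:omega}
A centered pair $(X,Y)$ lies in $L^2_\Omega(T)$ if and only if there
are elements $w_n \in \FN$ with
\[
w_n\inv \to X, \qquad w_n \to Y, \qquad \|w_n\| \to 0\, .
\]
Indeed, such $w_n$ are eventually cyclically reduced, so that
$(w_n^{-\infty}, w_n^{+\infty})$ tends to $(X,Y)$. Conversely, if
$(X,Y) \in L^2_\Omega(T)$, choose $v_n$ with $\|v_n\| < 1/n^2$ such
that $v_n^{-\infty}$ begins with $X_n$ and $v_n^{+\infty}$ with $Y_n$.
Then $v_n$ is cyclically reduced, and $w_n = v_n^{\,n}$ is as required.
\end{rem}


\section{Bounded infinite words}\label{sec:infty}

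In this section the action on $T$ is still arbitrary. Let $L^1(T)$ be
the set of $X \in \partial\FN$ such that the sequence
$(X_kP)_{k \in \N}$ is bounded for some, hence every, $P \in T$. A
finite word is {\em recurrent} in $X$ if it occurs infinitely often as
a subword of $X$.

\begin{defn}\label{def:infty}
A pair $(X,Y) \in \partial^2\FN$ lies in $L^2_\infty(T)$ if, for every
finite subword $u$ of the reduced form of $X\inv Y$, one of $u$ and
$u\inv$ is recurrent in some element of $L^1(T)$.
\end{defn}

This set is $\FN$-invariant. For a centered pair it is enough to test
the words $u = X_m\inv Y_m$ with $m \geq 1$.

\begin{lem}\label{lem:basepoint}
For every $X \in L^1(T)$ there is a point $P \in T$ such that
$(X_kP)_{k \in \N}$ has a subsequence which converges in the metric
space $\Tbar$.
\end{lem}

\begin{proof}
Fix $O \in T$, and let $K$ be the compact tree
$\bigcup_{a \in \CA^{\pm1}} [O,aO]$. Since $X_kK$ contains both $X_kO$
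and $X_{k+1}O$, the closures
\[
T_m = \overline{\bigcup_{k \geq m} X_kK} \ \subset \ \Tbar
\]
form a decreasing sequence of closed subtrees. Let $R_m$ be the
projection of $O$ to $T_m$. For $l \geq m$ we have $R_l \in T_m$, and
therefore
\[
d(R_m,R_l) = d(O,R_l) - d(O,R_m)\, .
\]
The non-decreasing sequence $d(O,R_m)$ is bounded, as
$d(O,R_m) \leq d(O,X_mO)$. Hence the $R_m$ form a Cauchy sequence and
converge to some $R \in \Tbar$.

Choose $k_m \geq m$ and $P_m \in K$ with $d(X_{k_m}P_m, R_m) < 1/m$.
Along a subsequence the $P_m$ converge to a point $P \in K$. As the
action is isometric, $X_{k_m}P$ converges to $R$ along the same
subsequence.
\end{proof}

\begin{prop}\label{prop:one}
For every isometric action of $\FN$ on an $\R$-tree $T$ one has:
\[
L^2_\infty(T) \subset L^2_\Omega(T)
\]
\end{prop}

\begin{proof}
Let $u$ be recurrent in $Z = z_1z_2\ldots \in L^1(T)$, and let
$\epsilon > 0$. Lemma~\ref{lem:basepoint} gives a point $P \in T$ and
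an infinite set $I \subset \N$ with $d(Z_kP,Z_lP) < \epsilon$ for all
$k,l \in I$. Passing to an infinite subset, we may assume that the
letter $z_{k+1}$ is the same for all $k \in I$. Choose $k < l$ in $I$
such that
\[
w = Z_k\inv Z_l = z_{k+1} \ldots z_l
\]
contains $u$. The word $w$ is cyclically reduced, because
$z_{k+1} = z_{l+1} \neq z_l\inv$, and
$\|w\| \leq d(P,wP) < \epsilon$. Likewise $w\inv$ is cyclically
reduced, has the same translation length, and contains $u\inv$.

Now let $(X,Y) \in L^2_\infty(T)$ be centered. By the above,
$X_m\inv Y_m$ is a subword of a cyclically reduced word of translation
length less than $1/m$. A cyclic permutation $w_m$ of this word begins
with $Y_m$ and ends with $X_m\inv$, so that Remark~\ref{rem:omega}
applies.
\end{proof}


\section{The map $\CQ$}\label{sec:Q}

From now on $T$ is as in Theorem~\ref{thm:main}; as in \cite{chl-II},
the action is understood to be minimal. The hypothesis ``very small''
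enters only through the two results which we now quote.

\medskip

\noindent{\em Bounded backtracking} \cite{gjll}. For every basis $\CB$
of $\FN$ and every $P \in T$ there is a finite constant $\BBT(\CB,P)$
with the following property: if $g$ lies between $h$ and $h'$ in the
Cayley tree of $\CB$, then $gP$ is within $\BBT(\CB,P)$ of $[hP,h'P]$.

\medskip

\noindent{\em Construction of $\CQ$} \cite[Remark~2.6 and \S3]{ll}. The
equivariant map $\CQ : \partial\FN \to \That$ is defined in two cases.
If $X \notin L^1(T)$, then $\CQ(X)$ is the point of $\partial T$ to
which $g_nP$ converges, for any $P \in T$ and any sequence
$g_n \to X$. If $X \in L^1(T)$, then $\CQ(X)$ is the point of $\Tbar$
to which the tail of the trajectory of $X$ shrinks, when $X$ is
written in bases whose backtracking constants tend to $0$. Thus, for
any $P \in T$ and $\epsilon > 0$, there is a basis $\CB$ such that
\begin{equation}\label{eq:Q}
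\BBT(\CB,P) < \epsilon \qquad \mbox{and} \qquad
d(gP,\CQ(X)) < \epsilon
\end{equation}
for all sufficiently long prefixes $g$ of $X$ written in the basis
$\CB$.

\medskip

The following properties are well known. Part (b) says that $g_nP$
tends to $\CQ(X)$ in the observers' topology of \cite{chl-obs}, and it
is often taken as the definition of $\CQ$ (compare
\cite[\S2.5]{chl-heart} and \cite{gh}). We include the proof, so that
the reader can see that nothing about laminations is involved.

\begin{lem}\label{lem:Q}
Let $X \in \partial\FN$ and $P \in T$, and let $g_n \in \FN$ converge
to $X$.

\smallskip\noindent
(a) If $\CQ(X) = \CQ(Y)$ for some $Y \neq X$, then $X \in L^1(T)$.

\smallskip\noindent
(b) If $M \in T$ and $M \neq \CQ(X)$, then $M \notin [g_nP,\CQ(X)]$
for all large $n$.

\smallskip\noindent
(c) If $g_nP$ converges metrically to $R \in \Tbar$, then
$R = \CQ(X)$.
\end{lem}

\begin{proof}
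(a) Let $g$ be the longest common prefix of $X$ and $Y$. For large $k$
the segment $[X_kP,Y_kP]$ passes within $\BBT(\CA,P)$ of $gP$. Hence
its endpoints cannot converge to the same point of $\partial T$.

\smallskip\noindent
(b) This is clear if $\CQ(X) \in \partial T$. Otherwise put
$3\epsilon = d(M,\CQ(X))$, take $\CB$ as in (\ref{eq:Q}), and choose
$h \in \FN$ with $d(hP,M) < \epsilon$. In the Cayley tree of $\CB$, a
fixed long prefix $g$ of $X$ lies between $h$ and $g_n$ for all large
$n$. So $\CQ(X)$ is at distance less than $2\epsilon$ from
$[hP,g_nP]$, and less than $3\epsilon$ from $[M,g_nP]$. If $M$ were in
$[g_nP,\CQ(X)]$, the latter distance would be equal to $3\epsilon$.

\smallskip\noindent
(c) Otherwise any interior point $M$ of $[R,\CQ(X)]$ contradicts (b).
\end{proof}


\section{The lamination $L^2_\CQ(T)$}\label{sec:LQ}

\begin{defn}\label{def:LQ}
The $\FN$-invariant set $L^2_\CQ(T)$ consists of the pairs
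$(X,Y) \in \partial^2\FN$ with $\CQ(X) = \CQ(Y)$.
\end{defn}

\begin{prop}\label{prop:two}
If $T$ is very small and has dense orbits, then:
\[
L^2_\Omega(T) \subset L^2_\CQ(T)
\]
\end{prop}

\begin{proof}
Let $(X,Y) \in L^2_\Omega(T)$ be centered, and take $w_n$ as in
Remark~\ref{rem:omega}. Suppose that $\CQ(X) \neq \CQ(Y)$. Choose two
distinct interior points $P$ and $M$ of $[\CQ(X),\CQ(Y)]$, with $P$ on
the side of $\CQ(X)$. By Lemma~\ref{lem:Q}~(b), for large $n$ we have
\[
P \notin [w_n\inv P,\CQ(X)] \qquad \mbox{and} \qquad
M \notin [w_nP,\CQ(Y)]\, .
\]
Hence the segment from $w_n\inv P$ to $w_nP$ passes through $P$ and
then through $M$. This gives $\|w_n\| = d(P,w_nP) \geq d(P,M)$, which
contradicts $\|w_n\| \to 0$.
\end{proof}

\begin{prop}\label{prop:three}
If $T$ is very small and has dense orbits, then:
\[
L^2_\CQ(T) \subset L^2_\infty(T)
\]
\end{prop}

\begin{proof}
Let $(X,Y)$ be centered, with $\CQ(X) = \CQ(Y) = R$. By
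Lemma~\ref{lem:Q}~(a), both $X$ and $Y$ lie in $L^1(T)$. By
Lemma~\ref{lem:basepoint} and Lemma~\ref{lem:Q}~(c), there are points
$P,P' \in T$ and prefixes $g_n$ of $X$ and $h_n$ of $Y$, of lengths
tending to infinity, such that
\[
g_nP \to R \qquad \mbox{and} \qquad h_nP' \to R
\]
in $\Tbar$. After passing to a subsequence, $g_n\inv$ and $h_n\inv$
converge to points $U$ and $V$ of $\partial\FN$.

Fix $m \geq 1$. Lemma~\ref{lem:dense} below provides $c \in \FN$ with
$d(cP,P') < 2^{-m}$ and $cU \neq V$. Put $w_n = h_n\, c\, g_n\inv$.
For large $n$ we have
\[
d(R,w_nR) \ \leq \ d(R,h_nP') + d(P',cP) + d(g_nP,R) \ < \ 2^{-m} .
\]
Since $h_n\inv$ and $cg_n\inv$ have distinct limits $V$ and $cU$, the
cancellation in the product of $h_n$ and $cg_n\inv$ is bounded
independently of $n$. Hence $w_n \to Y$ and $w_n\inv \to X$. Taking
$n$ large, we obtain a reduced word $v_m$ which begins with $Y_m$,
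ends with $X_m\inv$, and satisfies $d(R,v_mR) < 2^{-m}$.

As $X_1 \neq Y_1$, the infinite product
\[
Z = v_1v_2v_3\ldots
\]
is reduced as written. It contains $X_m\inv Y_m$ at the junction of
$v_j$ and $v_{j+1}$ for every $j \geq m$, so each $X_m\inv Y_m$ is
recurrent in $Z$. Finally $d(R,v_1 \ldots v_jR) < 1$ for all $j$, so
that the points $v_1 \ldots v_jP$ form a bounded set. Every $Z_kP$ is
within $\BBT(\CA,P)$ of some segment $[P,v_1 \ldots v_jP]$. Thus
$Z \in L^1(T)$, and $(X,Y) \in L^2_\infty(T)$.
\end{proof}

It remains to justify the choice of $c$. This is done by the classical
argument which extracts a generating set from an action on a connected
space.

\begin{lem}\label{lem:dense}
Assume that $T$ has dense orbits. For any $P,P' \in T$, any
$U,V \in \partial\FN$ and any $\epsilon > 0$ there is $c \in \FN$ with
$d(cP,P') < \epsilon$ and $cU \neq V$.
\end{lem}

\begin{proof}
The set $S = \{ s \in \FN \mid d(P,sP) < \epsilon/2 \}$ generates
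$\FN$. Indeed, given $g \in \FN$, subdivide $[P,gP]$ finely and
approximate the subdivision points by points of the orbit of $P$. This
gives $1 = g_0, g_1, \ldots, g_r = g$ with all $g_{i-1}\inv g_i$ in
$S$.

Since $N \geq 2$, the group $\FN$ does not fix $U$, so $sU \neq U$ for
some $s \in S$. Choose $c_0$ with $d(c_0P,P') < \epsilon/2$. Both
$c_0$ and $c_0s$ send $P$ to a point at distance less than $\epsilon$
from $P'$, and at most one of them sends $U$ to $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three sets are equal by Propositions \ref{prop:one},
\ref{prop:two} and~\ref{prop:three}. We noted in \S\ref{sec:omega}
that $L^2_\Omega(T)$ is closed, $\FN$-invariant, flip-invariant and
independent of $\CA$. The generating sets $S$ above contain
non-trivial elements of arbitrarily small translation length. Hence
each of the nested, closed, invariant sets $L^2_\epsilon(T)$ meets the
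compact set of centered pairs, and their intersection is non-empty.
\end{proof}

\begin{rem}
In particular $L^2_\infty(T)$ is independent of the basis, and
$L^2_\CQ(T)$ is closed. In \cite{chl-II} these two facts have proofs
of their own (Propositions 5.6 and 8.3 there). Neither was needed
above.
\end{rem}


\begin{thebibliography}{CHL08b}

\bibitem[CHL07]{chl-obs}
T.~Coulbois, A.~Hilion and M.~Lustig,
{\em Non-unique ergodicity, observers' topology and the dual algebraic
lamination for $\R$-trees},
Illinois J. Math. {\bf 51} (2007), 897--911. arXiv:0706.1313.

\bibitem[CHL08a]{chl-I}
T.~Coulbois, A.~Hilion and M.~Lustig,
{\em $\R$-trees and laminations for free groups I: Algebraic
laminations},
J. London Math. Soc. (2) {\bf 78} (2008), 723--736.
arXiv:math/0609416.

\bibitem[CHL08b]{chl-II}
T.~Coulbois, A.~Hilion and M.~Lustig,
{\em $\R$-trees and laminations for free groups II: The dual
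lamination of an $\R$-tree},
J. London Math. Soc. (2) {\bf 78} (2008), 737--754.
arXiv:math/0702281.

\bibitem[CHL09]{chl-heart}
T.~Coulbois, A.~Hilion and M.~Lustig,
{\em $\R$-trees, dual laminations, and compact systems of partial
isometries},
Math. Proc. Cambridge Philos. Soc. {\bf 147} (2009), 345--368.
arXiv:0712.2946.

\bibitem[GJLL98]{gjll}
D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig,
{\em An index for counting fixed points of automorphisms of free
groups},
Duke Math. J. {\bf 93} (1998), 425--452.

\bibitem[GH19]{gh}
V.~Guirardel and C.~Horbez,
{\em Algebraic laminations for free products and arational trees},
Math. Ann. {\bf 375} (2019), 1193--1281. arXiv:1709.05664.

\bibitem[LL03]{ll}
G.~Levitt and M.~Lustig,
{\em Irreducible automorphisms of $F_n$ have North-South dynamics on
compactified Outer space},
J. Inst. Math. Jussieu {\bf 2} (2003), 59--72.

\end{thebibliography}

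\end{document}
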